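# Twisted conjugacy in symplectic, mapping class and braid groups: a short proof through finite simple quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fel'shtyn and Gonçalves, partly with Dahmani, proved that integral symplectic groups, mapping class groups, and braid groups of the disc and the sphere have property $R_\infty$, apart from a few finite or cyclic cases. We give one elementary proof for all these groups. It needs no description of their automorphisms and no hyperbolic geometry. The idea is that each finite simple quotient $\mathrm{PSp}_{2n}(\mathbb F_p)$ doubles a lower bound for the Reidemeister number. The same proof shows that every finitely generated large group has property $R_\infty$.

## 1. Introduction

An automorphism $\varphi$ of a group $G$ defines an action of $G$ on itself by $g\cdot x=gx\varphi(g)^{-1}$. Its orbits are the *twisted conjugacy classes*, and their number is the *Reidemeister number* $R(\varphi)$. The group has *property $R_\infty$* if $R(\varphi)=\infty$ for every automorphism $\varphi$.

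Let $\Sigma_{g,b}$ be the compact connected orientable surface of genus $g$ with $b$ boundary components. As in [FG], $\mathrm{Mod}(\Sigma_{g,b})$ is the group of its orientation-preserving homeomorphisms modulo isotopy. The boundary need not be fixed, so its components may be regarded as punctures. Let $B_n(D)$ and $B_n(S^2)$ be the $n$-string braid groups of the disc and the sphere.

**Theorem A** (Fel'shtyn–Gonçalves, with Dahmani [FG]).

1. *$\mathrm{Sp}_{2n}(\mathbb Z)$ has property $R_\infty$ for every $n\ge1$.*
2. *$\mathrm{Mod}(\Sigma_{g,b})$ has property $R_\infty$ if and only if $g\ge1$ or $b\ge4$.*
3. *$B_n(D)$ has property $R_\infty$ if and only if $n\ge3$. The same holds for its quotient by its centre.*
4. *$B_n(S^2)$ has property $R_\infty$ if and only if $n\ge4$.*

### Previous proofs

The proof in [FG] uses a different structure theorem for each family.

- For symplectic groups, it uses Reiner's classification of automorphisms, followed by a matrix calculation modulo $p$.
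- For mapping class groups, and through them for sphere braid groups, it uses Ivanov's classification of automorphisms. Surfaces with boundary also need the Masur–Minsky theorem that the curve complex is hyperbolic, and a lemma of Delzant.
- For disc braid groups, it uses a theorem of Dyer and Grossman that a certain free subgroup of the central quotient is characteristic.

Several later papers reprove and extend parts of the theorem. Mubeena and Sankaran [MS] treat lattices in semisimple Lie groups using rigidity theory. Nasybullov [N] treats Chevalley groups using the classification of their automorphisms. Calvez and Soroko [CS] give a short uniform proof for braid groups and several other Artin groups, based on their automorphism groups and the curve complex. Dekimpe, Gonçalves and Ocampo [DGO1, DGO2] treat pure braid groups and most orientable surface braid groups, again by studying their automorphisms. Fournier-Facio's quasimorphism criterion [FIMSW, Appendix B] has a short proof, but one must then construct invariant quasimorphisms, which is done through actions on hyperbolic spaces.

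The preprint [FT] announced property $R_\infty$ for all finitely generated, residually finite, non-amenable groups. That statement is still listed as a conjecture [So], and we do not use it.

### What is new

We deduce all of Theorem A from one statement. Recall that a group is *large* if a subgroup of finite index maps onto the free group $F_2$.

**Theorem B.** *Let $G$ be a finitely generated group. If a subgroup of finite index in $G$ maps onto $\mathrm{Sp}_{2n}(\mathbb Z)$ for some $n\ge1$, then $G$ has property $R_\infty$. In particular, every finitely generated large group has property $R_\infty$.*

Neither the subgroup nor the kernel of the map is required to be invariant under automorphisms. This removes the need for the structure theorems above. It also removes the need to treat separately the surfaces whose mapping class groups have exceptional automorphisms.

To my knowledge, Theorem B, the criterion behind it (Proposition 2), and this proof of Theorem A are new. The tools are classical. Finite quotients are used to bound Reidemeister numbers in [FG], [J] and [Tr]. The independence of non-abelian simple quotients goes back to P. Hall [H]. Twisted conjugacy for automorphisms that permute direct factors is studied in [Se]. Lemma 1 and the construction of an invariant Sylow subgroup are standard [G, §10.1].

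### Background used

Besides Sylow's theorems, the proof of Theorem B uses only the following textbook facts.

- **(F1)** A finitely generated group has finitely many subgroups of each finite index, and they are finitely generated.
- **(F2)** Every normal subgroup of a finite direct product of non-abelian simple groups is the product of some of the factors.
- **(F3)** For a prime $p\ge5$, the group $\mathrm{Sp}_{2n}(\mathbb F_p)$ is generated by the transvections $x\mapsto x+t\langle x,v\rangle v$, and $\mathrm{PSp}_{2n}(\mathbb F_p)=\mathrm{Sp}_{2n}(\mathbb F_p)/\{\pm1\}$ is a non-abelian simple group [Ta, Chapter 8].

The standard facts about surfaces needed for Theorem A are stated in Section 4.

## 2. Counting with simple quotients

An automorphism is *fixed-point-free* if it fixes only the identity.

**Lemma 1.** *For an automorphism $\alpha$ of a finite group $Q$, the following are equivalent: $\alpha$ is fixed-point-free; every element of $Q$ has the form $x\alpha(x)^{-1}$; $R(\alpha)=1$.*

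*Proof.* Under the twisted action, the orbit of $1$ is $\{x\alpha(x)^{-1}:x\in Q\}$, and the stabilizer of $1$ is the fixed subgroup of $\alpha$. Apply the orbit–stabilizer theorem. ∎

**Proposition 2.** *Let $G$ be finitely generated. Suppose that a subgroup $G_0$ of finite index maps onto arbitrarily large finite non-abelian simple groups that have no fixed-point-free automorphism. Then $G$ has property $R_\infty$.*

*Proof.* Let $\varphi\in\mathrm{Aut}(G)$. Let $H\le G_0$ be the intersection of all subgroups of $G$ of index $[G:G_0]$. By (F1), $H$ is a finitely generated characteristic subgroup of some finite index $d$. Each orbit of the twisted action of $G$ is a union of at most $d$ orbits of $H$. Hence
$$R(\varphi|_H)\le d\,R(\varphi).\tag{1}$$

Fix $m\ge1$. Among the given simple quotients of $G_0$, choose $S_1,\dots,S_m$ with distinct orders, all greater than $d$. The image of $H$ in $S_i$ is normal of index at most $d$, so it equals $S_i$.

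Let $M_1,\dots,M_r$ be *all* the normal subgroups of $H$ whose quotient is isomorphic to one of the $S_i$. There are finitely many by (F1), and $\varphi$ permutes them. So $\varphi$ induces an automorphism $\alpha$ of the finite group $Q=H/\bigcap_jM_j$. Twisted classes in $H$ map onto twisted classes in $Q$, so
$$R(\alpha)\le R(\varphi|_H).\tag{2}$$

The natural embedding $Q\to\prod_jH/M_j$ is onto. Indeed, put $L=M_1\cap\dots\cap M_{j-1}$, and suppose inductively that $H/L=\prod_{i<j}H/M_i$. By (F2), the only maximal normal subgroups of $H$ containing $L$ are $M_1,\dots,M_{j-1}$. Thus $LM_j=H$, which gives $H/(L\cap M_j)=H/L\times H/M_j$.

Collecting isomorphic factors, we obtain
$$Q=Q_1\times\dots\times Q_m,\qquad Q_i\cong S_i^{k_i},\quad k_i\ge1.$$
By (F2), $\alpha$ permutes the simple factors of $Q$, so it preserves each $Q_i$.

Take a simple factor $A$ of $Q_i$, and let $\ell\ge1$ be least with $\alpha^\ell(A)=A$. By hypothesis, $\alpha^\ell$ fixes some $a\ne1$ in $A$. The elements $a,\alpha(a),\dots,\alpha^{\ell-1}(a)$ lie in distinct factors, so their product is a nontrivial element of $Q_i$ fixed by $\alpha$. By Lemma 1, $R(\alpha|_{Q_i})\ge2$. Together with (1) and (2), this gives
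$$2^m\le\prod_{i=1}^mR(\alpha|_{Q_i})=R(\alpha)\le d\,R(\varphi).$$
Since $m$ is arbitrary and $d$ does not depend on $m$, we have $R(\varphi)=\infty$. ∎

## 3. The finite symplectic groups

**Lemma 3.** *For $n\ge1$ and a prime $p\ge5$, the group $S=\mathrm{PSp}_{2n}(\mathbb F_p)$ has no fixed-point-free automorphism.*

*Proof.* **Step 1.** *The centre $Z$ of a Sylow $p$-subgroup of $S$ has order $p$, and some element of $S$ normalizes $Z$ without centralizing it.*

This is well known, but we include the check. As $p$ is odd, Sylow $p$-subgroups of $\mathrm{Sp}(V)$, where $V=\mathbb F_p^{2n}$, map isomorphically onto those of $S$. So we may work in $\mathrm{Sp}(V)$.

Let $U$ be a Sylow $p$-subgroup. Being a $p$-group, it fixes a vector $e\ne0$. Choose $f$ with $\langle f,e\rangle=1$. For $v\in e^\perp$, define
$$T_v(x)=x+\langle x,e\rangle v+\langle x,v\rangle e.$$
This map is symplectic, since $\langle v,e\rangle=0$ and the four cross terms in $\langle T_vx,T_vy\rangle$ cancel in pairs. It determines $v$: if $w=T_vf-f$, then $v=w-\frac12\langle f,w\rangle e$. Directly from the definition,
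$$gT_vg^{-1}=T_{\lambda gv}\qquad\text{whenever } g\in\mathrm{Sp}(V)\text{ and }ge=\lambda e.\tag{3}$$

The maps $T_v$ act trivially on the successive quotients of the flag $0\subset\mathbb F_pe\subseteq e^\perp\subset V$, so they generate a $p$-group. By (3), $U$ normalizes this group. Being Sylow, $U$ therefore contains it.

Let $z$ be central in $U$. Then (3) gives $zv=v$ for all $v\in e^\perp$. Hence $zf-f$ is orthogonal to $e^\perp$, so $zf=f+2te$ for some $t\in\mathbb F_p$. Thus $z=T_{te}$. Conversely, each $T_{te}$ is central in $U$ by (3). So the centre of $U$ is $\{T_{te}:t\in\mathbb F_p\}$, which has order $p$.

Finally, let $g$ send $e$ to $2e$ and $f$ to $f/2$, and fix $\{e,f\}^\perp$ pointwise. By (3), $gT_{te}g^{-1}=T_{4te}$. Since $4\ne1$ in $\mathbb F_p$, Step 1 follows.

**Step 2.** Suppose that $\alpha\in\mathrm{Aut}(S)$ is fixed-point-free. Let $P$ be a Sylow $p$-subgroup of $S$, and write $\alpha(P)=h^{-1}Ph$. By Lemma 1, $h=x\alpha(x)^{-1}$ for some $x$. Then $\alpha$ preserves the Sylow subgroup $x^{-1}Px$. It therefore preserves the centre $Z$ of that subgroup, and the normalizer $N=N_S(Z)$.

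For $y\in N$, let $c_y\in\mathrm{Aut}(Z)$ be conjugation by $y$. Since $Z$ is cyclic, $\mathrm{Aut}(Z)$ is abelian, so
$$c_{\alpha(y)}=(\alpha|_Z)\,c_y\,(\alpha|_Z)^{-1}=c_y.$$
Thus $y\alpha(y)^{-1}$ centralizes $Z$. By Lemma 1 applied to $\alpha|_N$, every element of $N$ has this form. So $N$ centralizes $Z$, contradicting Step 1. ∎

**Proof of Theorem B.** Every transvection over $\mathbb F_p$ lifts to one over $\mathbb Z$, by lifting $t$ and $v$. By (F3), $\mathrm{Sp}_{2n}(\mathbb Z)$ therefore maps onto the simple group $\mathrm{PSp}_{2n}(\mathbb F_p)$, of order at least $p$, for every prime $p\ge5$. Apply Lemma 3 and Proposition 2.

For the last assertion, $\mathrm{Sp}_2(\mathbb Z)=\mathrm{SL}_2(\mathbb Z)$ is generated by two elements, so it is a quotient of $F_2$. ∎

## 4. Proof of Theorem A

All the groups in Theorem A are finitely generated. See [FM, Chapters 4, 6 and 9] and [FV]. It remains to exhibit the maps required by Theorem B.

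**Symplectic groups.** Take the identity map.

**Mapping class groups.** Forgetting punctures gives surjections between pure mapping class groups, that is, between the finite-index subgroups that fix each puncture [FM, §4.2].

If $g\ge1$, forget all the punctures. Then $\mathrm{Mod}(\Sigma_{g,b})$ maps onto $\mathrm{Mod}(\Sigma_{g,0})$, which maps onto $\mathrm{Sp}_{2g}(\mathbb Z)$ by its action on first homology [FM, Theorem 6.4].

If $g=0$ and $b\ge4$, forget all but four punctures. The pure mapping class group of the four-punctured sphere is $F_2$ [FM, §4.2], so $\mathrm{Mod}(\Sigma_{0,b})$ is large.

**Braid groups.** Identify the interior of $D$ with $\mathbb C$, and $S^2$ with $\mathbb C\cup\{\infty\}$. In either case the pure braid group $P_n$ has index $n!$ in the braid group. It is the fundamental group of the space $X$ of $n$-tuples $(z_1,\dots,z_n)$ of distinct points. Define $\rho\colon X\to\mathbb C\setminus\{0,1\}$ as follows.

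- For the disc and $n\ge3$, let $\rho=(z_3-z_1)/(z_2-z_1)$.
- For the sphere and $n\ge4$, let $\rho$ be the image of $z_3$ under the Möbius map sending $z_1,z_2,z_4$ to $0,1,\infty$.

Let $Y$ be a figure eight onto which $\mathbb C\setminus\{0,1\}$ deformation retracts. Fix distinct points $w_4,\dots,w_n$ outside $Y\cup\{0,1\}$, with $w_4=\infty$ in the case of the sphere. Then
$$y\longmapsto(0,1,y,w_4,\dots,w_n)$$
is a section of $\rho$ over $Y$. Hence $\rho_*\colon P_n\to\pi_1(\mathbb C\setminus\{0,1\})=F_2$ is onto, and the braid group is large.

Let $C$ be the centre of $B_n(D)$, where $n\ge3$. Since $F_2$ has trivial centre, $\rho_*$ kills $P_n\cap C$. So the finite-index subgroup $P_n/(P_n\cap C)$ of $B_n(D)/C$ also maps onto $F_2$.

**The excluded cases.** The groups $\mathrm{Mod}(\Sigma_{0,b})$ with $b\le3$ and $B_n(S^2)$ with $n\le3$ are finite [FM, §2.2], [FV]. The group $B_1(D)$ is trivial, as are the central quotients of $B_1(D)$ and $B_2(D)$. Finally, $B_2(D)\cong\mathbb Z$, where $R(-\mathrm{id})=2$. None of these groups has property $R_\infty$. ∎

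## 5. Further consequences

Nothing in this section is used above.

**Other conventions.** Suppose that $g\ge1$ or $b\ge4$. The maps of Section 4 also give property $R_\infty$ for the pure and the extended mapping class groups of $\Sigma_{g,b}$. The same holds for the mapping class group that fixes the boundary pointwise, since it is finitely generated and maps onto the pure one. The pure braid groups of the disc ($n\ge3$) and the sphere ($n\ge4$) are covered too, which reproves the main theorem of [DGO1].

**Torus braid groups.** Let $T=\mathbb R^2/\mathbb Z^2$. For $n\ge2$, the pure and full braid groups of $T$ and of $T\setminus\{0\}$ have property $R_\infty$. These are the orientable cases left open in [DGO2].

Indeed, these groups are finitely generated [B]. Map the ordered configuration space to $T\setminus\{0\}$, by $z_1-z_2$ for $T$ and by $z_1$ for $T\setminus\{0\}$. Let $Y$ be a figure eight onto which $T\setminus\{0\}$ deformation retracts. Both maps have a section $y\mapsto(y,w_2,\dots,w_n)$ over $Y$, where the $w_i$ are distinct points of the surface outside $Y$, and $w_2=0$ in the closed case. So the groups are large.

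**Arbitrary simple quotients.** Using the classification of finite simple groups, Rowley [R] proved that a finite group with a fixed-point-free automorphism is solvable. With this theorem in place of Lemma 3, Proposition 2 gives the following. *A finitely generated group has property $R_\infty$ whenever some subgroup of finite index has infinitely many non-abelian finite simple quotients.* Theorems A and B do not depend on the classification.
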